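\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{{\rm tors}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title{Growth of torsion in \'etale coverings\\
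in positive characteristic
\footnote{MSC-classification: 14F20, 14F35, 14C22, 14G17}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the torsion in the abelianized fundamental group of a finite
\'etale covering of a projective scheme in characteristic $p$ grows at most
exponentially with the degree. For a smooth projective surface, the same holds
for the torsion in the $\ell$-adic cohomology and for the defect of the
integral hard Lefschetz theorem, all primes $\ell\neq p$ taken together.
For smooth open varieties, we give a bound in terms of the discriminant.
\end{abstract}

For a projective variety $X$ over the complex numbers, there is a constant $C$
such that every finite \'etale covering $Y\to X$ of degree $d$ satisfies
\begin{equation}
\prod_\ell \#H^i(Y,\Z_\ell)_\tors\leqq C^d .
\label{eqmain}
\end{equation}
The reason is topological. A triangulation of $X$ lifts to $Y$, and Hadamard's
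inequality applies to the boundary matrices (Gabber's lemma, see \cite{So}).
This estimate underlies the study of torsion growth, as in \cite{BV}.
In characteristic $p>0$, no cell complex is available to compute the
cohomology for all $\ell\neq p$ at once, and it is natural to ask whether
(\ref{eqmain}) remains true. For $i=2$, this is a question on the
abelianizations of the open subgroups of $\pi_1(X)$.
As far as we know, it was open even for smooth surfaces.

For a smooth projective variety that lifts to characteristic $0$, the answer
follows by specialization. For any smooth projective variety, the product in
(\ref{eqmain}) is finite by a theorem of Gabber \cite{Ga} (see also \cite{Or}),
and $\pi_1(X)$ is a finitely presented profinite group by Esnault, Shusterman
and Srinivas \cite{ESS}. However, $\pi_1(X)$ need not come from a finitely
presented discrete group \cite{ESSt}, and Nikolov \cite{Ni} shows that the
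torsion can grow arbitrarily fast in a finitely presented pro-$\ell$ group.
The closest earlier results are those of Kweon \cite{Kw1}, \cite{Kw2}, who
bounds the torsion of the N\'eron--Severi group and of the N\'eron--Severi group
scheme using parameter spaces of divisors, and those of Kweon and Venkatesh
\cite{KV}, who bound the torsion in all degrees in characteristic $0$.
The logarithms of these bounds are far from linear in the degree.

In this article, we prove (\ref{eqmain}) for $i=2$ and for every connected
projective scheme, with no condition on the dimension or the singularities,
in Theorem \ref{thmproj}. The bound includes the prime $p$ and the
non-reduced part of the Picard scheme. In particular, a profinite group with
superexponential torsion growth is not the fundamental group of a projective
scheme. In Theorem \ref{thmsm}, we deduce (\ref{eqmain}) in every degree for
smooth surfaces and bound the cokernel of the hard Lefschetz map on $H^1$ in
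the same way. Exponential growth does occur, by Example \ref{exsharp}.
We treat smooth open varieties in Theorem \ref{thmopen}; the bound is again
exponential for tame coverings. The same argument bounds the prime-to-$p$
torsion in $H^2$ of a smooth projective variety of degree $m$ by $2^{8m^3}$,
whatever the dimension, the embedding dimension and the characteristic
(Corollary \ref{corexp}).
We do not settle (\ref{eqmain}) for $3\leqq i\leqq 2n-2$ on smooth varieties of
dimension $n\geqq 3$. Our method needs the torsion to be represented by line
bundles.

The idea is to count line bundles by quadratic equations in $O(d)$ unknowns.
Let $\cL$ be a numerically trivial invertible sheaf on $Y$. If sections $s_j$
generate $\cA\otimes\cL$ and sections $t_i$ generate $\cA\otimes\cL^{-1}$, then
$(t_is_j)$ is a matrix of rank one that determines $\cL$. Its size depends only
on $\dim X$, and its entries lie in a vector space $H^0(Y,\cA^2)$ independent
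of $\cL$. Such matrices were used by Anderson \cite{An} to construct the
Jacobian of a curve. B\'ezout's theorem bounds the number of components of
the scheme of these matrices, with their multiplicities.

To have $\dim H^0(Y,\cA^2)=O(d)$, we need a single invertible sheaf on $X$
whose pull-back serves as $\cA$ on all coverings. We obtain it by following
Fujita's proof \cite{Fj} of his vanishing theorem, since the Frobenius morphism
commutes with \'etale base change. For open varieties, we use instead the
generation of adjoint sheaves by the Cartier operator, a technique found in
the work of Keeler \cite{Ke} and Schwede \cite{Sc}.

Section 1 relates the torsion to the Picard group. In Section 2, we study
matrices of rank one and prove the basic inequalities, Propositions
\ref{prtau} and \ref{prpol}. The uniform vanishing theorem is proved in Section
3.1. We apply it to projective schemes in Section 3.2 and turn to open
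varieties in Section 3.3.

\tableofcontents

\section{Review of Picard groups and torsion}

We fix an algebraically closed field $k$ of characteristic $p>0$.
Schemes are over $k$, and $h^0$ denotes $\dim_kH^0$.
A {\em covering} is a finite \'etale morphism of connected schemes.
We omit Tate twists.

Let $X$ be a connected scheme of finite type and $\ell\neq p$ be a prime.
Since the $\Z_\ell$-modules $H^i(X,\Z_\ell)$ are finitely generated, the
boundary map gives an isomorphism
\begin{equation}
H^1(X,\Q_\ell/\Z_\ell)/(\text{maximal divisible subgroup})
\to H^2(X,\Z_\ell)_\tors .
\label{eqdiv}
\end{equation}
Thus $H^2(X,\Z_\ell)_\tors$ is dual to the $\ell$-primary torsion subgroup of
$\pi_1(X)^{\rm ab}$. We set
$$t(X)=\prod_{\ell\neq p}\#H^2(X,\Z_\ell)_\tors .$$
If $X$ is smooth and projective of dimension $n$, then $H^0$, $H^1$ and
$H^{2n}$ have no torsion, and the torsion subgroups of $H^i$ and $H^{2n+1-i}$
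are dual to each other by Poincar\'e duality.

For a scheme $Z$ of finite type, let
$$\mu(Z)=\sum_\eta\len \cO_{Z,\eta}$$
be the number of irreducible components counted with multiplicities, where
$\eta$ runs over the generic points. If $Z'\to Z$ is smooth and surjective
with geometrically irreducible fibers, the generic points correspond
bijectively with the same lengths, and $\mu(Z')=\mu(Z)$.

Let $X$ be a connected reduced projective scheme. We refer to \cite{Kl} for the
following facts. The functor $S\mapsto \Pic(X\times S)/\Pic(S)$ is represented
by a group scheme $\Pic_X$, and there is a Poincar\'e sheaf $\cP$ on
$X\times \Pic_X$. The numerically trivial invertible sheaves form an open and
closed subgroup scheme $\Pic^\tau_X$ of finite type. The reduced part
$P_X$ of the identity component $\Pic^0_X$ is a smooth connected group, and
$T_X=\Pic^\tau_X/P_X$ is a finite group scheme with $T_X(k)=\NS(X)_\tors$.
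Let $\tau(X)$ denote the order of the group scheme $T_X$. Since
$\Pic^\tau_X\to T_X$ is a $P_X$-torsor, we have
\begin{equation}
\tau(X)=\mu(\Pic^\tau_X).
\label{eqtau}
\end{equation}

\begin{lm}\label{lmpi}
Let $X$ be a connected reduced projective scheme. Then the torsion subgroup of
$\pi_1(X)^{\rm ab}$ is finite and its order divides $\tau(X)$.
In particular, $t(X)\leqq\tau(X)$.
\end{lm}

\begin{proof}
For a commutative algebraic group $G$, set
$h(G)=\varinjlim_n\Hom(\mu_n,G)$, where $n$ runs over all positive integers.
We have $H^1(X,\Z/n\Z)=\Hom(\mu_n,\Pic_X)$ by \cite[Proposition 6.2.1]{Ra},
and hence an exact sequence
$$0\to h(P_X)\to H^1(X,\Q/\Z)\to h(T_X).$$
An affine commutative algebraic group over $k$ is the product of a group of
multiplicative type and a unipotent group \cite[IV, \S3, 1.1]{DG}.
Hence $\#h(T_X)$ is the order of the multiplicative factor of $T_X$ and
divides $\tau(X)$.

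By Chevalley's theorem, $P_X$ has a unipotent subgroup $W$ such that $P_X/W$
is semi-abelian. By the product decomposition, a commutative extension of
$\mu_n$ by $W$ splits uniquely. Thus $h(P_X)=h(P_X/W)$. For every prime $\ell$,
including $p$, the multiplicative part of the $\ell$-divisible group of
$P_X/W$ is a power of $\mu_{\ell^\infty}$. Hence $h(P_X)$ is divisible, and its
Pontryagin dual is torsion-free. The torsion subgroup of $\pi_1(X)^{\rm ab}$ is
therefore the dual of $H^1(X,\Q/\Z)/h(P_X)\subset h(T_X)$.
\end{proof}

Let $U$ be a smooth connected scheme of finite type. Let
$\Pic^0(U)\subset \Pic(U)$ be the subgroup generated by the classes
$\cL_x\otimes\cL_y^{-1}$, for smooth connected curves $S$, invertible sheaves
$\cL$ on $U\times S$ and points $x,y\in S(k)$. Set $\NS(U)=\Pic(U)/\Pic^0(U)$.
This is the usual N\'eron--Severi group if $U$ is projective.

\begin{lm}\label{lmNS}
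Every torsion element of $\NS(U)$ is the class of a torsion element of
$\Pic(U)$, and we have $t(U)\leqq\#\NS(U)_\tors$.
\end{lm}

\begin{proof}
Since invertible sheaves extend from open subschemes of a smooth scheme, we may
take $S$ projective in the definition of $\Pic^0(U)$. The homomorphism
${\rm Div}(S)\to\Pic(U)$ sending $x$ to $\cL_x$ kills the principal divisors.
In fact, for a finite morphism $g\colon S\to\PP^1$, the image of $g^*[y]$ is
the fiber at $y$ of the norm of $\cL$ on $U\times\PP^1$, and this is independent
of $y$. Hence $\Pic^0(U)$ is a sum of images of groups of points of Jacobians
and is divisible. This proves the first assertion.

The Kummer sequence gives an exact sequence
\begin{equation}
0\to \cO(U)^\times\otimes\Q_\ell/\Z_\ell\to H^1(U,\Q_\ell/\Z_\ell)
\to\Pic(U)[\ell^\infty]\to 0.
\label{eqKum}
\end{equation}
The inverse image of $\Pic^0(U)[\ell^\infty]$ is divisible, with quotient
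$\NS(U)[\ell^\infty]$. The second assertion follows from (\ref{eqdiv}).
\end{proof}

We will also use Mumford's regularity theorem \cite[Lecture 14]{Mu1} in the
following form. If $g\colon X\to\PP^N$ is finite and a coherent
$\cO_X$-module $\cG$ satisfies $H^i(X,\cG\otimes g^*\cO(-i))=0$ for all $i>0$,
then $g_*\cG$, and hence $\cG$, is generated by global sections.

\section{Matrices of rank one}

\subsection{Intersections of quadrics}

We need a form of B\'ezout's inequality that takes the multiplicities into
account and is independent of the number of equations. It is well known, and
we include a proof.

\begin{lm}\label{lmBez}
Let $M\subset{\mathbf A}^N$ be a closed subscheme defined by quadratic forms,
and $M^\circ\subset M$ be an open subscheme not containing the origin.
Then $\mu(M^\circ)\leqq 2^N$.
\end{lm}

\begin{proof}
The irreducible components of $M$ are cones, so those meeting $M^\circ$ have
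codimension $c\leqq N-1$. It suffices to show, for each $c$, that the sum of
$\len\cO_{M,W}$ over the components $W$ of codimension $c$ is at most $2^c$.

Let $V$ be the vector space spanned by the equations, and write $R_W$ for the
local ring of ${\mathbf A}^N$ along a subvariety $W$. For each component $W$ of
codimension $c$, the only prime ideal of $R_W$ containing $V$ is the maximal
ideal. Since $k$ is infinite, we can choose $f_1,\ldots,f_c\in V$ one after
another so that they form a system of parameters in each of these rings.
Then $\len\cO_{M,W}\leqq\len R_W/(f_1,\ldots,f_c)$.

For $0\leqq j\leqq c$, set
$e_j=\sum_Z\len R_Z/(f_1,\ldots,f_j)\cdot\deg Z$, where $Z$ runs over the
irreducible components of $\{f_1=\cdots=f_j=0\}$ of codimension exactly $j$.
For such a $Z$ and $j\geqq1$, the sequence $f_1,\ldots,f_j$ is regular in $R_Z$.
By \cite[Lemma A.2.7]{Fu}, we have
$$\len R_Z/(f_1,\ldots,f_j)
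=\sum_{Z'\supset Z}\len R_{Z'}/(f_1,\ldots,f_{j-1})\cdot{\rm ord}_Z(f_j|_{Z'}),$$
where the $Z'$ are components counted in $e_{j-1}$ on which $f_j\neq0$.
Since the divisor of $f_j|_{Z'}$ has degree at most $2\deg Z'$, we obtain
$e_j\leqq 2e_{j-1}$. Hence $e_c\leqq 2^c$.
\end{proof}

\subsection{The components of the Picard scheme}

Let $X$ be a connected reduced projective scheme of dimension $n$.
We consider the following condition on an invertible $\cO_X$-module $\cA$:
\begin{itemize}
\item[(A)] For every numerically trivial invertible sheaf $\cL$ on $X$, the
sheaf $\cA\otimes\cL$ is generated by global sections and
$H^1(X,\cA\otimes\cL)=0$.
\end{itemize}

Set $r=n+1$. We regard the space of $r\times r$ matrices $z=(z_{ij})$ with
entries in $H^0(X,\cA^2)$ as an affine space of dimension $r^2h^0(\cA^2)$.
Let $M$ be the closed subscheme defined by the equalities
\begin{equation}
z_{ij}z_{i'j'}=z_{ij'}z_{i'j}
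\label{eqminor}
\end{equation}
in $H^0(X,\cA^4)$. It is defined by quadratic forms. Since $X$ is proper, the
matrices whose entries have no common zero on $X$ form an open subscheme
$M^\circ\subset M$.

An $S$-valued point $z$ of $M^\circ$ is a morphism
$\cO^{\oplus r}\to(\cA^2)^{\oplus r}$ on $X\times S$. Locally, one entry
generates $\cA^2$, and by (\ref{eqminor}) every column is a multiple of the
column containing this entry. Hence the image $\cM_z$ is invertible and is
locally a direct summand. Sending $z$ to $\cM_z\otimes\cA^{-1}$ defines a
morphism
\begin{equation}
\varphi\colon M^\circ\to\Pic_X .
\label{eqphi}
\end{equation}

\begin{pr}\label{prtau}
Assume that $\cA$ satisfies {\rm (A)}. Then the image of $\varphi$ contains
$\Pic^\tau_X$, and we have
$$\tau(X)\leqq 2^{(n+1)^2h^0(\cA^2)}.$$
\end{pr}

\begin{proof}
Let $M^\tau=\varphi^{-1}(\Pic^\tau_X)$, an open subscheme of $M^\circ$.
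By the vanishing in (A), the direct images of $\cA\otimes\cP$ and of
$\cA\otimes\cP^{-1}$ on $\Pic^\tau_X$ are locally free and commute with base
change. Hence there is a vector bundle over $\Pic^\tau_X$ whose points above
$x\colon S\to\Pic^\tau_X$ are the families
$$s_1,\ldots,s_r\in H^0(X\times S,\cA\otimes\cP_x),\qquad
t_1,\ldots,t_r\in H^0(X\times S,\cA\otimes\cP_x^{-1}).$$
Let $Q$ be the open subscheme where the $s_j$ generate $\cA\otimes\cP_x$ and the
$t_i$ generate $\cA\otimes\cP_x^{-1}$. A globally generated invertible sheaf on
$X$ is generated by $n+1$ general sections. Thus $Q\to\Pic^\tau_X$ is smooth and
surjective with geometrically irreducible fibers.

For a point $(x,s,t)$ of $Q$, the matrix $z=(t_is_j)$ is the composition of the
surjection $s\colon\cO^{\oplus r}\to\cA\otimes\cP_x$ and the locally split
injection $t\colon\cA\otimes\cP_x\to(\cA^2)^{\oplus r}$. Hence $z$ is a point of
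$M^\circ$ and $\varphi(z)=x$. This proves the first assertion and defines a
morphism $Q\to M^\tau$.

The liftings to $Q$ of a point $z\colon S\to M^\tau$ correspond to the
isomorphisms $\cM_z\to\cA\otimes\cP_{\varphi(z)}$. These two sheaves are
isomorphic locally on $S$, and the direct image of $\cO_{X\times S}$ is $\cO_S$.
Hence $Q\to M^\tau$ is a ${\mathbf G}_m$-torsor. By (\ref{eqtau}), we obtain
$\tau(X)=\mu(Q)=\mu(M^\tau)$, and Lemma \ref{lmBez} gives the inequality.
\end{proof}

\subsection{The degree of the polarization}

With a few more unknowns, the same count bounds the degree of the polarization
defined by a curve.

\begin{pr}\label{prpol}
Let $X$ be a smooth connected projective scheme of dimension $n$, and let $\cA$
satisfy {\rm (A)}. Let $\Gamma\subset X$ be a smooth connected closed curve of
genus $g$ such that the restriction $u\colon P_X\to J=\Pic^0_\Gamma$ has finite
kernel. Let $\lambda$ be the polarization of the abelian variety $P_X$ induced by
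the theta divisor $\Theta$ of $J$. Then the prime-to-$p$ part of $\deg\lambda$
is at most $4^N$, where
$$N=(n+1)^2h^0(\cA^2)+(n+1)(\deg\cA|_\Gamma+g+1).$$
\end{pr}

\begin{proof}
Set $b=\dim P_X$. We may assume $b\geqq1$. By the Riemann--Roch theorem
\cite[\S16]{Mu2}, we have $\deg\lambda=\chi^2$, where
$\chi=(u^*\Theta)^b/b!>0$. Let $\Gamma^{(g-b)}$ be the symmetric power, and
consider the morphism
$$\sigma\colon P_X\times\Gamma^{(g-b)}\to\Pic^{g-b}_\Gamma,\qquad
(\cL,E)\mapsto\cO(E)\otimes\cL^{-1}|_\Gamma$$
of varieties of dimension $g$. Its degree is the intersection number of
$u_*[P_X]$ with the image of $\Gamma^{(g-b)}$, translated to $J$. This image is
numerically equivalent to $\Theta^b/b!$ by Poincar\'e's formula \cite{Ma}.
Hence $\deg\sigma=\chi$.

Let $\cN\in\Pic^{g-b}_\Gamma(k)$ be a general point. The fiber
$\sigma^{-1}(\cN)$ consists of $\chi/p^e$ points, where $p^e$ is the inseparable
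degree of $\sigma$. Since the fiber is finite, each linear system
$|\cN\otimes\cL|_\Gamma|$ for $\cL\in P_X(k)$ has at most one member.
Hence the set
$$\Sigma=\{\cL\in P_X(k)\mid H^0(\Gamma,\cN\otimes\cL|_\Gamma)\neq0\}$$
has $\chi/p^e$ elements. It suffices to show $\#\Sigma\leqq2^N$.

Let $M'$ be the scheme of pairs $(z,v)$, where $z\in M$ and
$v=(v_1,\ldots,v_r)\in H^0(\Gamma,\cA\otimes\cN)^{\oplus r}$ satisfy
\begin{equation}
v_i\,z_{i'j}|_\Gamma=v_{i'}\,z_{ij}|_\Gamma
\label{eqv}
\end{equation}
for all $i,i',j$. It is defined by quadratic forms in an affine space of
dimension at most $N$. Let $M'^\circ\subset M'$ be the open subscheme where
$z\in\varphi^{-1}(\Pic^0_X)$ and $v\neq0$.

Let $z$ be a $k$-point of $M^\circ$ and $\cL=\varphi(z)$. Write $z=(t_is_j)$,
where the $s_j$ generate $\cA\otimes\cL$ and the $t_i$ generate
$\cA\otimes\cL^{-1}$. Then (\ref{eqv}) is equivalent to $v_it_{i'}=v_{i'}t_i$ on
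$\Gamma$, and hence to the existence of
$w\in H^0(\Gamma,\cN\otimes\cL|_\Gamma)$ such that $v_i=wt_i$ for all $i$.
By the first assertion of Proposition \ref{prtau}, the morphism
$(z,v)\mapsto\varphi(z)$ therefore maps $M'^\circ(k)$ onto $\Sigma$.
Since $\Sigma$ is finite, it is constant on each irreducible component.
Thus $\#\Sigma\leqq\mu(M'^\circ)\leqq2^N$ by Lemma \ref{lmBez}.
\end{proof}

\section{Torsion in coverings}

\subsection{A vanishing theorem uniform in the covering}

For $Y=X$, the following statement is Fujita's vanishing theorem \cite{Fj}.

\begin{pr}\label{prvan}
Let $X$ be a projective scheme, $\cO(1)$ be an ample invertible sheaf and $\cG$
be a coherent $\cO_X$-module. Then there exists an integer $a_0\geqq1$ such that
\begin{equation}
H^i(Y,f^*\cG(a)\otimes\cL)=0
\label{eqvan}
\end{equation}
for every $i>0$, every $a\geqq a_0$, every finite \'etale morphism
$f\colon Y\to X$ and every nef invertible $\cO_Y$-module $\cL$.
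\end{pr}

\begin{proof}
We say that $\cG$ is $i$-good if there is an $a_0$ such that (\ref{eqvan}) holds
in degree $i$ for all $a\geqq a_0$, $f$ and $\cL$. Every $\cG$ is $i$-good for
$i>\dim X$. We fix $i\geqq1$ and assume, by descending induction, that every
coherent sheaf is $(i+1)$-good. Since $f^*$ is exact, the class of $i$-good
sheaves is then stable under extensions, quotients and twists.

We use noetherian induction on the support $Z$ of $\cG$. Filtering $\cG$, we may
assume that $Z$ is an integral closed subscheme and that $\cG$ is an
$\cO_Z$-module. Let $\omega$ be the dualizing sheaf of $Z$. It is torsion-free of
rank one. Since ${\mathcal H}om(\omega,\cG)(b)$ is globally generated for large
$b$, there is a morphism $\omega(-b)^{\oplus s}\to\cG$ that is surjective at the
generic point of $Z$. Its cokernel is $i$-good by the induction hypothesis.
Hence it suffices to show that $\omega$ is $i$-good.

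Let $F$ denote the absolute Frobenius morphism, which is finite. The $p$-th root
of the trace map $H^{\dim Z}(Z,\omega)\to k$ is a non-zero $k$-linear form on
$H^{\dim Z}(Z,F_*\omega)$. By duality, it defines a non-zero morphism
$\kappa\colon F_*\omega\to\omega$. The cokernel of $\kappa$ has smaller support
and is $i$-good, and the kernel is $(i+1)$-good. Hence there is an $a_0\geqq1$
such that
\begin{equation}
H^i(Y,f^*F_*\omega\otimes\cM)\to H^i(Y,f^*\omega\otimes\cM)
\label{eqsurj}
\end{equation}
is surjective for every $f$ and every sheaf of the form
$\cM=f^*\cO(a)\otimes\cL$ with $a\geqq a_0$ and $\cL$ nef.

Since $f$ is \'etale, the square formed by $f$ and the Frobenius morphisms of $X$
and $Y$ is cartesian, and $f^*F_*\omega=F_*f^*\omega$. By the projection formula,
the source of (\ref{eqsurj}) is $H^i(Y,f^*\omega\otimes\cM^p)$. The sheaf $\cM^p$
is again of the above form. Iterating, we obtain a surjection of groups
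$$H^i(Y,f^*\omega\otimes\cM^{p^e})\to H^i(Y,f^*\omega\otimes\cM)$$
for every $e\geqq0$. Since $\cM$ is ample, the source vanishes for large $e$ by
Serre's theorem. The integer $e$ depends on $Y$ and $\cM$, but $a_0$ does not.
Thus $\omega$ is $i$-good.
\end{proof}

\begin{cor}\label{corA}
Let $X$ be a connected reduced projective scheme. Then there exist an invertible
$\cO_X$-module $\cA$ and a constant $c$ such that, for every covering
$f\colon Y\to X$ of degree $d$, the sheaf $f^*\cA$ satisfies {\rm (A)} on $Y$ and
$h^0(f^*\cA^2)\leqq cd$.
\end{cor}

\begin{proof}
Take $\cO(1)$ very ample, let $a_0$ be as in Proposition \ref{prvan} for
$\cG=\cO_X$, and set $\cA=\cO(a_0+\dim X)$. A numerically trivial sheaf is nef.
Hence (A) follows from Proposition \ref{prvan} and Mumford's regularity theorem.

If ${\mathcal B}$ is an ample globally generated invertible sheaf on an integral
projective scheme $Z$, then $h^0({\mathcal B})\leqq\deg_{\mathcal B}Z+\dim Z$.
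In fact, the image of $Z$ by the complete linear system is non-degenerate, so its
degree exceeds its codimension. We apply this to the irreducible components of
the reduced scheme $Y$. At most $d$ of them lie above a given component $Z$ of
$X$, and their degrees over $Z$ add up to $d$. Hence we may take
$c=\sum_Z(\deg_{\cA^2}Z+\dim Z)$.
\end{proof}

\subsection{Projective schemes}

\begin{thm}\label{thmproj}
Let $X$ be a connected projective scheme over an algebraically closed field of
characteristic $p>0$. Then there exists a constant $C$ with the following
properties.

{\rm 1.} For every covering $Y\to X_{\rm red}$ of degree $d$, the finite group
scheme $\Pic^\tau_Y/(\Pic^0_Y)_{\rm red}$ has order at most $C^d$.

{\rm 2.} For every open subgroup $H\subset\pi_1(X)$ of index $d$, we have
$$\#(H^{\rm ab})_\tors\leqq C^d.$$
In particular, $\prod_{\ell\neq p}\#H^2(Y,\Z_\ell)_\tors\leqq C^d$ for every
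covering $Y\to X$ of degree $d$.
\end{thm}

\begin{proof}
Since $X$ and $X_{\rm red}$ have the same \'etale site, we may assume $X$
reduced. Set $n=\dim X$ and take $c$ as in Corollary \ref{corA}. By Proposition
\ref{prtau}, we have $\tau(Y)\leqq2^{(n+1)^2cd}$, which is 1. An open subgroup of
index $d$ is the fundamental group of a covering of degree $d$.
Hence 2 follows from 1 and Lemma \ref{lmpi}.
\end{proof}

\begin{thm}\label{thmsm}
Let $X$ be a smooth connected projective scheme of dimension $n\geqq2$, and $h$
be the class of a hyperplane section. Then there exists a constant $C$ such that
every covering $f\colon Y\to X$ of degree $d$ has the following properties.

{\rm 1.} For $i\leqq2$ and for $i\geqq2n-1$, and hence for every $i$ if $X$ is a
surface, we have
$$\prod_{\ell\neq p}\#H^i(Y,\Z_\ell)_\tors\leqq C^d.$$

{\rm 2.} We have
$$\prod_{\ell\neq p}\#{\rm Coker}\bigl(f^*h^{n-1}\colon
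H^1(Y,\Z_\ell)\to H^{2n-1}(Y,\Z_\ell)\bigr)\leqq C^d.$$
\end{thm}

\begin{proof}
1. This follows from Theorem \ref{thmproj} and Poincar\'e duality.

2. Cut $X$ successively by $n-1$ general hyperplanes to obtain a smooth curve
$\Gamma_0$ of genus $g_0$. The inverse images in $Y$ of these sections are
smooth, and each is an ample divisor in the preceding one. Hence
$\Gamma=f^{-1}(\Gamma_0)$ is a smooth connected curve, and
$H^1(Y,\Z_\ell)\to H^1(\Gamma,\Z_\ell)$ is injective by the weak Lefschetz
theorem. This is the map $T_\ell P_Y\to T_\ell J$ of Tate modules, so
$P_Y\to J=\Pic^0_\Gamma$ has finite kernel. Let $\lambda$ be the induced
polarization of $P_Y$.

Poincar\'e duality identifies $H^{2n-1}(Y,\Z_\ell)$ modulo torsion with the dual
of $H^1(Y,\Z_\ell)$. Under this identification, the product with
$f^*h^{n-1}=[\Gamma]$ corresponds to the restriction of the cup-product on
$H^1(\Gamma,\Z_\ell)$. Up to sign, this is the Weil pairing of $\lambda$.
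Hence the order of the cokernel is the product of
$\#H^{2n-1}(Y,\Z_\ell)_\tors$ and the $\ell$-part of $\deg\lambda$.

Let $\cA$ be as in Corollary \ref{corA}. We have $h^0(f^*\cA^2)\leqq cd$ and
$\deg f^*\cA|_\Gamma=d\deg\cA|_{\Gamma_0}$, and the genus of $\Gamma$ is
$d(g_0-1)+1\leqq dg_0$. Thus the integer $N$ of Proposition \ref{prpol} for
$(Y,f^*\cA,\Gamma)$ is at most a constant multiple of $d$.
The assertion follows from that proposition and 1.
\end{proof}

\begin{cor}\label{corbetti}
Let $X$ be a smooth connected projective surface. Then there exists a constant
$C'$ such that every covering $f\colon Y\to X$ of degree $d$ has the following
properties.

{\rm 1.} For every $i$ and every $\ell\neq p$, we have
$$0\leqq\dim H^i(Y,\F_\ell)-\dim H^i(Y,\Q_\ell)\leqq C'd/\log\ell.$$

{\rm 2.} There is a prime $\ell\neq p$ with $\ell\leqq C'd$ such that
$H^*(Y,\Z_\ell)$ is torsion-free and
$f^*h\colon H^1(Y,\Z_\ell)\to H^3(Y,\Z_\ell)$ is an isomorphism.
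\end{cor}

\begin{proof}
1. The difference is the sum of the dimensions of the kernels of $\ell$ on
$H^i(Y,\Z_\ell)$ and on $H^{i+1}(Y,\Z_\ell)$. By Theorem \ref{thmsm}.1, it is at
most $2d\log C/\log\ell$.

2. By Theorem \ref{thmsm}, the product of $p$ and of the primes for which the
conclusion fails is at most $pC^{3d}$. By Chebyshev's estimate, the logarithm of
the product of the primes up to $x\geqq2$ is at least a positive constant times
$x$. The assertion follows.
\end{proof}

The exponential bound cannot be improved, even for smooth surfaces.

\begin{ex}\label{exsharp}
Let $B$ and $E$ be elliptic curves and $\ell\neq p$ be a prime. Let
$\Gamma\to B$ be a Kummer cover of degree $\ell$ branched at $s\geqq1$ points.
Let its Galois group $G$ act on $E$ through translation by a point of order
$\ell$. Then $X=(\Gamma\times E)/G$ is a smooth projective surface.

For $d$ prime to $p$, take a covering $B'\to B$ of degree $d$, and set
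$\Gamma'=\Gamma\times_BB'$. Then $Y=(\Gamma'\times E)/G$ is a covering of $X$ of
degree $d$. Taking $G$-invariants gives $\dim H^1(Y,\Q_\ell)=4$.
Let $S'\subset B'$ be the set of the $sd$ branch points of $\Gamma'\to B'$.
The fibers of $Y\to B'$ above $S'$ have multiplicity $\ell$. Hence a function on
$B'$ whose divisor is divisible by $\ell$ outside $S'$ has a divisor divisible by
$\ell$ on $Y$. Since $k(B')$ is algebraically closed in $k(Y)$, Kummer theory
gives an injection $H^1(B'\setminus S',\F_\ell)\to H^1(Y,\F_\ell)$.
The source has dimension $sd+1$. Thus
$\#H^2(Y,\Z_\ell)_\tors\geqq\ell^{sd-3}$.
\end{ex}

\subsection{Open varieties and the discriminant}

A covering of an open variety ramifies along the boundary, and Proposition
\ref{prvan} does not apply to its compactification. We work instead with Weil
divisors and ask only for generation in codimension one.

Let $X$ be a normal connected scheme and $\pi\colon X\to\PP^n$, $n\geqq1$, be a
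finite surjective generically \'etale morphism of degree $m$. For a Weil divisor
$E$ on $X$, we set $\deg E=\deg\pi_*E$. Let $\omega(E)$ be the coherent sheaf of
rational $n$-forms $\eta$ satisfying $\dv\eta+E\geqq0$. The ramification divisor
$R=R_\pi\geqq0$ is defined by $\dv\pi^*\eta=\pi^*\dv\eta+R$ for non-zero rational
$n$-forms $\eta$ on $\PP^n$. We have
\begin{equation}
\omega(E)\otimes\pi^*\cO(n+1)\simeq\cO(R+E).
\label{eqR}
\end{equation}

\begin{lm}\label{lmh0}
For an effective Weil divisor $E$ on $X$ and $\nu=\lfloor\deg E/m\rfloor$, we
have $h^0(\cO(E))\leqq m\binom{\nu+n}n$.
\end{lm}

\begin{proof}
Take a point $y\in\PP^n(k)$ outside $\pi(E)$ over which $\pi$ is \'etale.
Suppose that a non-zero section $g$ of $\cO(E)$ vanishes to order at least
$\nu+1$ at each of the $m$ points above $y$. Then its norm vanishes to order at
least $m(\nu+1)>\deg E$ at $y$. This is impossible, since
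$\dv{\rm Norm}(g)+\pi_*E$ is an effective divisor of degree $\deg E$ on $\PP^n$.
Hence a section is determined by its jets of order $\nu$ at these $m$ points.
\end{proof}

\begin{lm}\label{lmgen}
Let $B=\frac1N\dv g$ for some $g\in k(X)^\times$ and some integer $N\geqq1$, and
let $\lceil B\rceil$ be its round-up. Then $\cO(R+\lceil B\rceil)$ has two global
sections that generate it at every point of codimension $1$.
\end{lm}

\begin{proof}
Let $q=p^e$, and let $\kappa^e$ be the $e$-th iterate of the Cartier operator on
rational $n$-forms. Let $\cO_\xi$ be the local ring at a point of codimension
$1$. Choose $x_1,\ldots,x_n\in\cO_\xi$ such that $x_1$ is a uniformizer and the
$dx_i$ form a basis of $\Omega^1_{\cO_\xi/k}$, and set
$dx=dx_1\wedge\cdots\wedge dx_n$. The monomials $x^\alpha$ with
$0\leqq\alpha_i<q$ form a basis of $\cO_\xi$ over its subring of $q$-th powers,
and
$$\kappa^e\Bigl(\sum_\alpha g_\alpha^qx^\alpha dx\Bigr)
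=g_{(q-1,\ldots,q-1)}\,dx.$$
Hence $\kappa^e(x_1^b\cO_\xi\,dx)=x_1^{\lfloor b/q\rfloor}\cO_\xi\,dx$ for every
integer $b$. For a rational number $\beta$, we have
$\lfloor-\lceil q\beta\rceil/q\rfloor=-\lceil\beta\rceil$. Thus $\kappa^e$ defines
a morphism
\begin{equation}
F^e_*\,\omega(\lceil qB\rceil)\to\omega(\lceil B\rceil)
\label{eqCar}
\end{equation}
that is surjective at every point of codimension $1$.

The isomorphism class of $\omega(\lceil qB\rceil)$ depends only on $q$ modulo
$N$. By Serre's theorem, we may therefore choose $q$ such that
$H^i(X,\omega(\lceil qB\rceil)\otimes\pi^*\cO(q(n+1-i)))=0$ for
$1\leqq i\leqq n$. By the projection formula and Mumford's regularity theorem,
$F^e_*\omega(\lceil qB\rceil)\otimes\pi^*\cO(n+1)$ is generated by global
sections. By (\ref{eqCar}) and (\ref{eqR}), the global sections of
$\cO(R+\lceil B\rceil)$ generate it in codimension $1$. Take any non-zero section
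$s_1$, and then a section $s_2$ generating the sheaf at the finitely many points
of codimension $1$ where $s_1$ vanishes.
\end{proof}

\begin{pr}\label{propen}
Let $U\subset X$ be a smooth dense open subscheme. Let $D$ be the sum of the
prime divisors of $X$ disjoint from $U$, and $s$ be their number. Set
$\nu=\lfloor\deg(2R+D)/m\rfloor$. Then we have
$$t(U)\leqq\#\NS(U)_\tors\leqq2^{\,s+4m\binom{\nu+n}n}.$$
\end{pr}

\begin{proof}
The first inequality is Lemma \ref{lmNS}. Let $X_{\rm reg}$ be the smooth locus of
$X$. For a divisor $0\leqq D'\leqq D$, let $M_{D'}$ be the scheme of $2\times2$
matrices $z$ with entries in $H^0(X,\cO(2R+D'))$ satisfying
$z_{11}z_{22}=z_{12}z_{21}$. Let $Z_z\subset X_{\rm reg}$ be the common zero locus
of the entries, as sections of the invertible sheaf $\cO(2R+D')|_{X_{\rm reg}}$.
Let $M^\circ_{D'}$ be the set of $z$ such that $Z_z$ has codimension at least $2$.

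We show that $M^\circ_{D'}$ is open. A line in $\PP^n$ meets every hypersurface,
and a general line avoids a given closed subset of codimension at least $2$.
Hence $z\in M^\circ_{D'}$ if and only if there is a line $L$ such that
$\pi^{-1}(L)$ is contained in $X_{\rm reg}$ and is disjoint from $Z_z$. For each
$L$, this is an open condition on $z$, since $\pi^{-1}(L)$ is proper.
By Lemmas \ref{lmBez} and \ref{lmh0}, the disjoint union of the $2^s$ schemes
$M^\circ_{D'}$ has at most $2^{s+4m\binom{\nu+n}n}$ irreducible components.

For $z\in M^\circ_{D'}(k)$, the image of
$z\colon\cO^{\oplus2}\to\cO(2R+D')^{\oplus2}$ is invertible on
$X_{\rm reg}\setminus Z_z$. It extends uniquely to an invertible sheaf $\cM_z$ on
$X_{\rm reg}$. Let $\gamma(z)\in\NS(U)$ be the class of $\cM_z(-R)|_U$.
We show that $\gamma$ is constant on each irreducible component. Two points of a
component lie in the image of a smooth connected curve $S\to M^\circ_{D'}$.
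On $X_{\rm reg}\times S$, the image of the corresponding matrix is invertible and
locally a direct summand outside a closed subset of codimension at least $2$ in
every fiber. It extends to an invertible sheaf on the smooth scheme
$X_{\rm reg}\times S$, whose fibers are the sheaves $\cM_z$. Hence $\gamma$ is
constant on $S$.

It remains to show that every $\alpha\in\NS(U)_\tors$ is a value of $\gamma$.
By Lemma \ref{lmNS}, $\alpha$ is the class of a divisor $E$ on $U$ such that
$NE=\dv g|_U$ for some $N\geqq1$ and $g\in k(X)^\times$. Set $B=\frac1N\dv g$ on
$X$. Its coefficients outside $D$ are integers, so
$D'=\lceil B\rceil+\lceil-B\rceil$ satisfies $0\leqq D'\leqq D$. By Lemma
\ref{lmgen}, there are sections $s_1,s_2$ of $\cO(R+\lceil B\rceil)$ and
$t_1,t_2$ of $\cO(R+\lceil-B\rceil)$ generating these sheaves in codimension $1$.
Then $z=(t_is_j)$ is a point of $M^\circ_{D'}$, and
$\cM_z\simeq\cO(R+\lceil B\rceil)|_{X_{\rm reg}}$. Since $\lceil B\rceil|_U=E$, we
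obtain $\gamma(z)=\alpha$.
\end{proof}

Now let $U$ be any smooth connected quasi-projective scheme of dimension
$n\geqq1$. We fix a normal projective compactification $X$ and a finite
generically \'etale morphism $\pi\colon X\to\PP^n$, for example a general linear
projection, and we keep the notation $m,R,D,s$. For a covering $V\to U$ of degree
$d$, let $f\colon Y\to X$ be the normalization of $X$ in $V$, and let $R_f$ be its
ramification divisor. We measure the ramification by the normalized degree of the
discriminant
$$\delta(V/U)=\frac1d\deg f_*R_f.$$

\begin{thm}\label{thmopen}
{\rm 1.} There exists a constant $C$ such that, for every covering $V\to U$ of
degree $d$, we have
$$\prod_{\ell\neq p}\#H^2(V,\Z_\ell)_\tors\leqq C^{\,d\,(1+\delta(V/U))^n}.$$

{\rm 2.} There exists a constant $C'$ such that the product is at most $C'^d$ for
every covering of degree $d$ that is tamely ramified at the generic points of $D$.
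\end{thm}

\begin{proof}
1. We apply Proposition \ref{propen} to $\pi f\colon Y\to\PP^n$, of degree $dm$,
and to $V\subset Y$. The boundary divisor $D_Y$ has at most $ds$ components, and
$\deg D_Y\leqq d\deg D$. Since $R_{\pi f}=f^*R+R_f$, we have
$\deg R_{\pi f}=d(\deg R+\delta)$, where $\delta=\delta(V/U)$. Hence
$$\log_2t(V)\leqq ds+4dm\binom{\nu+n}n,\qquad
\nu=\Bigl\lfloor\frac{2\deg R+2\delta+\deg D}m\Bigr\rfloor.$$
The binomial coefficient is at most a constant times $(1+\delta)^n$.

2. In the tame case, the coefficient of $R_f$ at a prime divisor of ramification
index $e$ is $e-1$. Hence $f_*R_f\leqq dD$ and $\delta\leqq\deg D$.
\end{proof}

For wild coverings, no bound in terms of the degree alone is possible.

\begin{ex}
Let $U={\rm Spec}\ k[x^{\pm1},y]$, and let $V\to U$ be the covering of degree $p$
defined by $z^p-z=xy^N$, for an integer $N\geqq1$ prime to $p$. The locus $y=0$ in
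$V$ is the disjoint union of the $p$ divisors $D_c=\{y=0,\ z=c\}$ for $c\in\F_p$.
Its complement ${\rm Spec}\ k[y^{\pm1},z,(z^p-z)^{-1}]$ has trivial Picard group,
and its units are generated by $k^\times$, $y$ and the $z-c$. On $V$, we have
$\dv y=\sum_cD_c$ and $\dv(z-c)=ND_c$. Hence $\Pic(V)\simeq(\Z/N\Z)^{p-1}$, and
$t(V)=N^{p-1}$ by (\ref{eqKum}) and (\ref{eqdiv}).
\end{ex}

Finally, we make Proposition \ref{propen} explicit for a single projective
variety.

\begin{cor}\label{corexp}
Let $X$ be a smooth connected closed subscheme of a projective space, of
dimension $n\geqq1$ and degree $m$. Then we have
$$\#\NS(X)_\tors\leqq2^{4m\binom{2m-2+n}n},\qquad
\prod_{\ell\neq p}\#H^2(X,\Z_\ell)_\tors\leqq2^{8m^3}.$$
\end{cor}

\begin{proof}
Let $\pi\colon X\to\PP^n$ be a general linear projection. A general curve section
of $X$ is smooth of genus $g\leqq(m-1)(m-2)/2$. By (\ref{eqR}) and the adjunction
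formula, $\deg R=2g-2+2m\leqq m(m-1)$. Proposition \ref{propen} for $U=X$ gives
the first inequality.

For the second, we have $t(X)=1$ if $n=1$. If $n\geqq2$, a smooth surface section
$S$ has the same fundamental group as $X$ by the Lefschetz theorem
\cite[XII, Corollaire 3.5]{SGA2}. Hence
$t(X)=t(S)\leqq2^{4m\binom{2m}2}\leqq2^{8m^3}$.
\end{proof}

\end{document}
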